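\documentclass[11pt, letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Binomial divisors close to $n$]{Binomial coefficients with a divisor close to $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Erd\H{o}s and Graham asked whether $\binom{n}{k}$, for $1\leq k\leq \frac n2$, always has a divisor $\leq n$ that is comparable to $n$. Bui, Naprienko, Pratt and Zaharescu found counterexamples with $k$ very small, ruled them out for $k\geq \exp((\log n)^{2/3+\epsilon})$, and predicted that the transition occurs at a power of $\log n$. We prove that the counterexamples with $n\leq x$, taken all together, involve at most $\exp(O((\log\log x)^3))$ values of $k$. For almost all $k$, the threshold therefore drops to $\exp(O((\log\log n)^3))$. We also lower the exponent $2/3$ to $1/2$ for every $k$. The main proof replaces exponential sum estimates in $n$ by an iteration based on Ginibre's correlation inequality.
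\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem and main results}

Let $n$ and $k$ be integers with $1\leq k\leq \frac n2$. The identity $k\binom nk=n\binom{n-1}{k-1}$ shows that $\binom nk$ is divisible by $n/\gcd(n,k)$, and so has a divisor between $n/k$ and $n$. Erd\H{o}s and Graham \cite{EG} asked whether there is always a divisor in $(cn,n]$, for some absolute constant $c>0$.

Bui, Naprienko, Pratt and Zaharescu \cite{BNPZ} recently showed that the answer depends on the size of $k$. For every $c>0$ they constructed counterexamples with $k\ll(\log\log n)^{1/2}$. In the other direction, they proved \cite[Theorem 1.2]{BNPZ} that if $\epsilon>0$ is fixed, $n$ is large, and
\begin{align}\label{eq:old range}
\exp((\log n)^{2/3+\epsilon})\leq k\leq \frac n2,
\end{align}
then $\binom nk$ has a divisor in the interval
\begin{align}\label{eq:interval}
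\Big(n-\frac{n}{(\log n)^{1/4}},\,n\Big].
\end{align}

Let us call a pair $(n,k)$ with $1\leq k\leq \frac n2$ \emph{exceptional} if $\binom nk$ has no divisor in \eqref{eq:interval}. For fixed $c<1$ and large $n$, every counterexample to the question of Erd\H{o}s and Graham is exceptional. What remains of their problem is to find where one kind of behavior gives way to the other.

\begin{question}\label{ques:threshold}
For which $k$ is there an exceptional pair $(n,k)$ with $n\leq x$?
\end{question}

The prediction in \cite{BNPZ} is that the threshold for $k$ is a power of $\log n$. This is very far from \eqref{eq:old range}, which is the limit of Vinogradov's method for the sums $\sum_p e(n/p)$. As noted in \cite{MRSTT}, no way to extend the range of these estimates is known even under the Riemann Hypothesis.

We begin with a result that passes this limit for every $k$.

\begin{theorem}\label{thm:every k}
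If $n$ is sufficiently large and
\begin{align*}
\exp\big(10\sqrt{\log n\log\log n}\big)\leq k\leq \frac n2,
\end{align*}
then $\binom nk$ has a divisor in the interval \eqref{eq:interval}.
\end{theorem}

Our main result reaches much smaller $k$. It bounds the number of $k$ in Question \ref{ques:threshold} by a quantity that is quasi-polynomial in $\log x$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all sufficiently large $x$. Apart from at most
\begin{align*}
\exp\big(C(\log\log x)^3\big)
\end{align*}
values of $k$, every binomial coefficient $\binom nk$ with $2\leq 2k\leq n\leq x$ has a divisor in the interval \eqref{eq:interval}.
\end{theorem}

The excluded values of $k$ do not depend on $n$. Taking $A=C/\epsilon$ and $x=\exp\exp((A^{-1}\log K)^{1/3})$, we obtain a statement in the form of a threshold.

\begin{corollary}\label{cor:threshold}
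For each $\epsilon>0$ there are a constant $A$ and a set $\mathcal X$ of positive integers, having $O_\epsilon(K^\epsilon)$ elements up to $K$, such that $\binom nk$ has a divisor in the interval \eqref{eq:interval} whenever $k\notin\mathcal X$ and
\begin{align*}
\exp\big(A(\log\log n)^3\big)\leq k\leq \frac n2.
\end{align*}
\end{corollary}

For a given $k$, the range \eqref{eq:old range} covers $n$ up to about $\exp((\log k)^{3/2})$. For almost every $k$, Corollary \ref{cor:threshold} covers all $n$ up to $\exp\exp(c(\log k)^{1/3})$.

\begin{remark}
We do not prove the full prediction of \cite{BNPZ}. It corresponds to the exponent $1$ in place of $3$ in Theorem \ref{thm:main}, and it bounds the size of the excluded $k$, whereas Theorem \ref{thm:main} bounds their number. Our only bound for their size is Theorem \ref{thm:every k}.
\end{remark}

As in \cite{BNPZ}, we build the divisor from small primes dividing $\binom nk$. The closest earlier work concerns the problem, going back to Ecklund, Erd\H{o}s and Selfridge \cite{EES}, of finding a single prime factor $p\leq k$ of $\binom nk$. Granville and Ramar\'e \cite{GR} studied it with exponential sums. Konyagin \cite{Kon} found such a prime for $k+1<n\leq\exp(c(\log k)^2)$ by counting integer points close to a curve, and van Doorn and Tang \cite{vDT} have applied his method to primes just above $k$. Theorem \ref{thm:every k} is an adaptation of Konyagin's method. Alexeev, Putterman, Sawhney, Sellke and Valiant \cite[Section 2]{APSSV} found many small prime factors for some $k$ below a power of $\log n$, by averaging over $k$ with $n$ fixed. The difficulty in Theorem \ref{thm:main} is that each $k$ comes with its own $n$, and these values of $n$ may be completely unrelated.

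\subsection{Outline of the paper}

Section \ref{sec:notation} fixes notation, and Section \ref{sec:outline} describes the arguments informally. Theorem \ref{thm:every k} is proved in Section \ref{sec:every k}.

In Section \ref{sec:carry} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:carry}, which finds prime factors of binomial coefficients in arbitrary dense sets of primes. Section \ref{sec:key} reduces that theorem to three propositions. Two of them are proved in Section \ref{sec:exp sums}. The third is the heart of the matter. We prepare for it in Section \ref{sec:ginibre} and prove it in Section \ref{sec:halving}.

\section{Notation and conventions}\label{sec:notation}

Implied constants are absolute unless a subscript says otherwise. The letter $p$ denotes a prime. We write $\{\theta\}$ for the fractional part of $\theta$, $\|\theta\|$ for its distance to the nearest integer, and $e(\theta)=e^{2\pi i\theta}$. We take $0^0=1$.

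The average over a finite nonempty set $\mathcal G$ is written $\mathbb E_{p\in\mathcal G}$. A set of real numbers is \emph{$P$-separated} if distinct elements differ by at least $P$. The \emph{discrepancy} of a finite family of real numbers is the supremum, over intervals $I\subseteq[0,1)$, of the absolute difference between $|I|$ and the proportion of fractional parts lying in $I$.

The letters $S,T,U$ denote finite multisets of primes. Sizes and sums count multiplicity, and $S+T$ is the multiset obtained by adding multiplicities. We say $T$ is \emph{drawn from} $\mathcal G$ if each of its elements lies in $\mathcal G$.

We use Ingham's theorem \cite{Ing} in the following form: if $z$ is large and $z^{2/3}\leq y\leq z$, then $(z,z+y]$ contains $\gg y/\log z$ primes.

\section{Outline of the proofs}\label{sec:outline}

Write $n=m+k$. Following \cite[Section 4]{BNPZ}, we look for $J$ primes slightly below $n^{1/J}$ that divide $\binom nk$, and multiply them together. If $p$ does not divide $\binom nk$, then $\{m/p\}<1-\{k/p\}$. Call $p$ \emph{critical} for $k$ if $k/p$ lies just below an integer. A critical prime that does not divide $\binom nk$ forces $m/p$ to be close to an integer, and we must show that this cannot happen too often.

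\subsection{Outline of the proof of Theorem \ref{thm:every k}}

We take $2J$ critical primes $p_i$ that are very close together. The pigeonhole principle gives small integers $b_i$ for which the first $J-1$ terms of the Taylor expansion of $\sum b_i m/p_i$ vanish. The next term can be evaluated, and it keeps the sum away from the integers. So the numbers $m/p_i$ are not all close to integers. The $b_i$ have size $(\log n)^{O(J)}$, and this must be less than a small power of $k$.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Suppose that many values of $k$ belong to exceptional pairs $(m_k+k,k)$. We have no estimates for exponential sums involving $m_k$. We do know that a nonzero integer of size $x^{O(1)}$ has only $O(\log x)$ prime factors. It follows that if $N$ is such an integer and $|N|\geq P$, then $N/p$ cannot be very close to an integer for \emph{most} primes $p$ of size $P$. The critical primes are only a small proportion of all primes, so we need a way to transfer information from all primes to the critical ones.

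\subsubsection{Counting the candidates}

For a multiset $S$ of primes, let $Z(S)$ be a smoothed count of the integers $N$, in a range containing all the $m_k$, for which $N/p$ is close to an integer for every $p\in S$. We keep track of a cluster of nearby values of $k$, and a multiset $S$ of primes critical for all of them. The corresponding $m_k$ are then counted by $Z(S)$. We show that the $m_k$ cannot crowd together, which bounds $Z(S)$ from below.

At each step we pass to a smaller cluster and add to $S$ some of its critical primes. This halves $\log Z(S)$, once the contribution of the small integers has been allowed for. After $O(\log\log x)$ steps we contradict the lower bound.

\subsubsection{The halving step}

We choose the smoothing so that Ginibre's inequality \cite{Gin} applies. It says that the decrease in $\log Z(S)$ caused by adding some primes, which we call their \emph{gain}, can only get smaller when $S$ is enlarged.

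Divide the current cluster into many subclusters. Given a set $\mathcal G$ of primes, consider the best gain available from a limited number of its elements. Either nearly every subcluster achieves two thirds of this gain with its own critical primes in $\mathcal G$, or we can replace $\mathcal G$ by its intersection with the critical primes of one subcluster and reduce the best gain by a constant factor. The gain stays between two powers of $\log x$, so the second alternative occurs only $O(\log\log x)$ times. We repeat this procedure until no gain is left. Ginibre's inequality allows us to add up the results, and shows that the critical primes of one subcluster achieve half of the total.

Each intersection costs a power of $\log x$ in density. There are $O(\log\log x)$ nested intersections in a step, and $O(\log\log x)$ steps. This accounts for the exponent $3$ in Theorem \ref{thm:main}.

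\section{Proof of Theorem \ref{thm:every k}}\label{sec:every k}

In view of \eqref{eq:old range}, the following proposition is enough.

\begin{proposition}\label{prop:every k}
Let $n$ be sufficiently large, and suppose that
\begin{align*}
\exp\big(10\sqrt{\log n\log\log n}\big)\leq k\leq\exp((\log n)^{3/4}).
\end{align*}
Put $J=\lceil 1.1\log n/\log k\rceil$ and $P=n^{1/J}$. Then at least $J$ primes in $[P-P^{0.91},P]$ divide $\binom nk$.
\end{proposition}

Here $(\log n)^{1/4}\leq J\leq\log n$, and so
\begin{align}\label{eq:size of P}
k=P^{1.1+o(1)},\qquad (\log P)^2\geq 82\log n\log\log n.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:every k} assuming Proposition \ref{prop:every k}]
The case $k>\exp((\log n)^{3/4})$ is covered by \eqref{eq:old range}. Otherwise, the product of $J$ primes given by the proposition is a divisor of $\binom nk$ lying between $n(1-JP^{-0.09})$ and $n$. It belongs to \eqref{eq:interval}, since $P$ exceeds any fixed power of $\log n$.
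\end{proof}

We need two lemmas. The first is the simplest case of Kummer's theorem on carries \cite{Kum}.

\begin{lemma}\label{lem:kummer}
Let $m,k$ be positive integers. If $p\nmid\binom{m+k}{k}$, then $\{m/p\}<1-\{k/p\}$.
\end{lemma}
\begin{proof}
By Legendre's formula, the exponent of $p$ in $\binom{m+k}{k}$ is $\sum_{j\geq1}\lfloor\{m/p^j\}+\{k/p^j\}\rfloor$. The term $j=1$ must vanish.
\end{proof}

The second supplies small integer relations of the kind used by Konyagin \cite{Kon}.

\begin{lemma}\label{lem:relation}
Let $J\geq2$ and $h\geq 2J$ be integers, and let $u_1,\ldots,u_{2J}$ be distinct integers in $[0,h]$. There are integers $b_1,\ldots,b_{2J}$ with $\sum_i|b_i|\leq h^{2J}$ such that
\begin{align*}
\sum_i b_iu_i^j=0\quad(0\leq j\leq J-2),\qquad \sum_i b_iu_i^{J-1}\neq0.
\end{align*}
\end{lemma}
\begin{proof}
Put $B=h^{J-1}$. If $0\leq c_i\leq B$ are integers, then the $J-1$ sums $\sum_i c_iu_i^j$ with $0\leq j\leq J-2$ lie in $[0,B^2]$. Since $(B^2+1)^{J-1}<(B+1)^{2J}$, two choices give the same sums. Their difference is a nonzero vector $(c_i)$ with $|c_i|\leq B$ for which these sums vanish. Let $j_0\geq 0$ be least with $\sum_i c_iu_i^{j_0}\neq0$. The Vandermonde determinant is nonzero, so $J-1\leq j_0\leq 2J-1$. Now take $b_i=c_iu_i^{j_0-J+1}$.
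\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:every k}]
Put $m=n-k$ and $h=\lceil(\log n)^2\rceil$. Since $J=\log n/\log P$, it follows from \eqref{eq:size of P} that $h^{3J}\leq P^{0.08}$.

Let $a=\lceil k/P\rceil+1=P^{0.1+o(1)}$, and let $I=(k/a,\,k/a+P^{0.7}]$. We have $P/a\leq P-k/a\leq 2P/a$, so
\begin{align}\label{eq:location of I}
P-z=P^{0.9+o(1)}\qquad(z\in I).
\end{align}
By Ingham's theorem and the pigeonhole principle, there is an integer $z\in I$ such that $I\cap[z,z+h]$ contains $\gg h/\log P$ primes. In particular it contains at least $3J$ primes. It suffices to show that fewer than $2J$ of them fail to divide $\binom nk$.

Suppose instead that $p_i=z+u_i$, for $1\leq i\leq 2J$, are distinct such primes not dividing $\binom nk$. We have $0<a-k/p_i\leq aP^{0.7}/p_i\leq P^{-0.19}$, so Lemma \ref{lem:kummer} gives $\|m/p_i\|\leq P^{-0.19}$. With $b_i$ as in Lemma \ref{lem:relation}, the sum $\Sigma=\sum_i b_im/p_i$ therefore satisfies
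\begin{align}\label{eq:Sigma small}
\|\Sigma\|\leq h^{2J}P^{-0.19}\leq P^{-0.11}.
\end{align}

On the other hand, let $\mu=\sum_i b_i(-u_i)^{J-1}$. This is an integer with $1\leq|\mu|\leq h^{3J}$. The identity
\begin{align*}
\frac1{z+u}=\sum_{j=0}^{J-1}\frac{(-u)^j}{z^{j+1}}+\frac{(-u)^J}{z^J(z+u)}
\end{align*}
gives $\Sigma=mz^{-J}(\mu+O(h^{3J}/P))$. By \eqref{eq:location of I},
\begin{align*}
mz^{-J}=(1-k/n)(P/z)^J=1+\theta,\qquad \theta=P^{-0.1+o(1)}.
\end{align*}
Thus $\Sigma=\mu+\mu\theta+O(P^{-0.9})$, where $\theta\leq|\mu\theta|\leq P^{-0.02+o(1)}$. Hence $\|\Sigma\|\geq\theta/2$, contrary to \eqref{eq:Sigma small}.
\end{proof}

\section{The carry problem}\label{sec:carry}

We now state the result on prime factors that lies behind Theorem \ref{thm:main}. One should think of $R$ as a power of $\log x$. The integers $m_k$ and the sets of primes $\mathcal Q_P$ are restricted only by their sizes.

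\begin{theorem}\label{thm:carry}
There is an absolute constant $C_1$ such that the following holds whenever $R$ is sufficiently large and $D\geq\exp((\log R)^3)$. Suppose we are given
\begin{enumerate}
\item a $D$-separated set $\mathcal K\subseteq[1,K]$ of at least $\exp(C_1(\log R)^3)$ integers,
\item for each $k\in\mathcal K$, an integer $m_k$ with $K^2\leq m_k\leq e^R$,
\item for each real $P\in[D,K]$, a set $\mathcal Q_P$ of at least $P/R$ primes in $[P,RP]$.
\end{enumerate}
Then there are $k\in\mathcal K$ and $P\in[D,K]$ such that $\binom{m_k+k}{k}$ is divisible by at least $\exp(-C_1(\log R)^2)|\mathcal Q_P|$ of the primes in $\mathcal Q_P$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:carry}]
Put $R=(\log x)^{300}$ and $D=\exp((\log R)^3)$. For every $k$ that occurs in an exceptional pair with $n\leq x$, fix one such pair $(n_k,k)$, and put $m_k=n_k-k$. Sort these $k$ into $O((\log x)^2)$ classes, in each of which
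\begin{align*}
n_0\leq n_k<\Big(1+\frac1{\log x}\Big)n_0
\end{align*}
for some real $n_0$. It suffices to show that each class has at most $(D+1)\exp(C_1(\log R)^3)$ elements.

Suppose some class is larger. It then has a $D$-separated subset $\mathcal K$ with at least $\exp(C_1(\log R)^3)$ elements. Let $K$ be the largest of them, so that $n_K\geq K\geq D$. Since $(n_K,K)$ is exceptional, Theorem \ref{thm:every k} gives
\begin{align}\label{eq:K bound}
(\log K)^2\leq 101\log n_0\log\log x.
\end{align}
As $\log K\geq(\log R)^3$, this implies $n_0\geq K^3$. Hence $K^2\leq m_k\leq e^R$ for all $k\in\mathcal K$.

Given $P\in[D,K]$, put $J=\lfloor\log n_0/\log 2P\rfloor$ and $P'=n_0^{1/J}$. Then $1\leq J\leq\log x$, and by \eqref{eq:K bound}
\begin{align*}
0\leq\log\frac{P'}{2P}\leq\frac{\log 2P}{J}\leq\frac{2(\log 2K)^2}{\log n_0}\leq 250\log\log x.
\end{align*}
Let $\mathcal Q_P$ be the set of primes in $((1-(\log x)^{-2})P',P']$. This interval lies in $[P,RP]$, and Ingham's theorem gives $|\mathcal Q_P|\gg P(\log x)^{-3}$. So $|\mathcal Q_P|\geq P/R$.

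By Theorem \ref{thm:carry}, there are $k$ and $P$ for which at least
\begin{align*}
\exp(-C_1(\log R)^2)D/R>\log x\geq J
\end{align*}
primes of $\mathcal Q_P$ divide $\binom{n_k}{k}$. The product $d$ of $J$ of them satisfies
\begin{align*}
n_k\geq n_0\geq d>\Big(1-\frac1{\log x}\Big)n_0>\Big(1-\frac2{\log x}\Big)n_k.
\end{align*}
Thus $(n_k,k)$ is not exceptional, which is a contradiction.
\end{proof}

\section{Key propositions for the carry problem}\label{sec:key}

From now on we keep the notation and hypotheses of Theorem \ref{thm:carry}, and $P$ always lies in $[D,K]$. Note that $K\leq e^{R/2}$. Define
\begin{align*}
t\coloneqq\lceil30\log R\rceil,\qquad \delta\coloneqq R^{-40},\qquad \eta\coloneqq\delta^{3t},\qquad P^*\coloneqq\exp((\log P)^{9/8}).
\end{align*}
Then $\log(1/\eta)\asymp(\log R)^2$. For fixed $A,c>0$ and large $R$ we therefore have
\begin{align}\label{eq:hierarchy}
R^A\leq\eta^{-1},\qquad \eta^{-A}\leq\exp(c(\log P)^{3/4}),
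\end{align}
and we use these inequalities freely.

The \emph{density} of a set $\mathcal G\subseteq\mathcal Q_P$ is $|\mathcal G|/|\mathcal Q_P|$. We take $C_1$ large and suppose that the conclusion of Theorem \ref{thm:carry} fails. Thus, for the rest of the paper, we assume for all $k\in\mathcal K$ and all $P$ that
\begin{align}\label{eq:assumption}
\Big\{p\in\mathcal Q_P: p\mid\binom{m_k+k}{k}\Big\}\text{ has density less than }\eta^2.
\end{align}

For a multiset $S$ of primes, define
\begin{align*}
w_S(N)\coloneqq\exp\Big(-\frac{N^2}{e^{2R}}-\sum_{p\in S}\sin^2\frac{\pi N}{p}\Big),\qquad Z(S)\coloneqq\sum_{N\in\mathbb Z}w_S(N).
\end{align*}
Since $w_S(0)=1$, we always have
\begin{align}\label{eq:Z range}
1\leq Z(S)\leq Z(\emptyset)\leq 2e^R.
\end{align}

The iteration is described by the next two definitions.

\begin{definition}
A \emph{stage} is a triple $(\mathcal L,S,H)$, where $\mathcal L\subseteq\mathcal K$, $S$ is a multiset of at most $R^{35}$ primes, and $H\in[D,K]$, such that
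\begin{enumerate}
\item $\mathcal L$ has diameter at most $H$, and every prime in $S$ is at least $H$,
\item $\|m_k/p\|\leq3\delta$ for all $k\in\mathcal L$ and $p\in S$.
\end{enumerate}
The \emph{excess} of the stage is $\log(Z(S)/H)$.
\end{definition}

We divide by $H$ because integers much smaller than $H$ are counted by $Z(S)$ automatically.

\begin{definition}
A \emph{splitting} of the stage $(\mathcal L,S,H)$ consists of a number $P\in[D,H]$ and a $P$-separated set $Y\subseteq\mathcal L$ with $|Y|\geq\eta^{-50}$, such that for each $y\in Y$ the set
\begin{align*}
\mathcal L_y\coloneqq\mathcal L\cap[y,y+\delta P]
\end{align*}
has at least $2\eta^{51}|\mathcal L|$ elements. The splitting is \emph{short} if $H\leq P^*$, and \emph{long} otherwise.
\end{definition}

The first proposition allows the iteration to continue while enough values of $k$ remain.

\begin{proposition}\label{prop:split}
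Every stage with $|\mathcal L|\geq\eta^{-52}$ has a splitting.
\end{proposition}

The second expresses the fact that the $m_k$ cannot crowd together.

\begin{proposition}\label{prop:lower}
A stage that has a short splitting has excess at least $30\log(1/\eta)$.
\end{proposition}

The third is the halving step.

\begin{proposition}\label{prop:halve}
Let $(P,Y)$ be a short splitting of the stage $(\mathcal L,S,H)$. Then there are $y\in Y$, a set $\mathcal L'\subseteq\mathcal L_y$ with $|\mathcal L'|\geq\frac12|\mathcal L_y|$, and a multiset $U$ drawn from $\mathcal Q_P$ with $|U|\leq R^{34}$, such that $\|m_k/p\|\leq3\delta$ for all $k\in\mathcal L'$ and $p\in U$, and
\begin{align}\label{eq:halve}
\log\frac{Z(S+U)}{P}\leq\frac12\log\frac{Z(S)}{H}+5\log\frac1\eta.
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:carry} assuming Propositions \ref{prop:split}, \ref{prop:lower}, and \ref{prop:halve}]
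Let $\nu=\lceil40\log R\rceil$. If $C_1$ is large enough, then $|\mathcal K|\geq\eta^{-52\nu}$. We start from the stage $(\mathcal K,\emptyset,K)$, whose excess is at most $R$, and take $\nu$ steps.

At a stage $(\mathcal L,S,H)$, choose a splitting $(P,Y)$. If it is short, move to the stage $(\mathcal L',S+U,P)$ given by Proposition \ref{prop:halve}. If it is long, move to $(\mathcal L_y,S,P)$ for any $y\in Y$. Each step retains a proportion at least $\eta^{51}$ of $\mathcal L$, so Proposition \ref{prop:split} supplies all $\nu$ splittings. The multisets have size at most $\nu R^{34}\leq R^{35}$, so the triples we obtain are indeed stages.

The parameter $H$ never increases, and a long step multiplies $\log\log H$ by less than $\frac89$. Since $1\leq\log\log H\leq\log R$, we have
\begin{align}\label{eq:long steps}
\sum_{\text{long steps}}\log\log H\leq9\log R,
\end{align}
where $H$ is taken at the start of each step. In particular, at least $31\log R$ of the steps are short.

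Let $E$ denote the excess, and put $F=\max(E,2)$. At a short step, Propositions \ref{prop:lower} and \ref{prop:halve} show that $E\geq3$ and that the new excess is at most $\frac12E+\frac16E$. So $F$ is multiplied by at most $\frac23$. At a long step, $E$ increases by at most $\log H$, so $F$ is multiplied by at most $\log H$. By \eqref{eq:long steps}, the final value of $F$ is at most
\begin{align*}
R\cdot R^9\cdot(2/3)^{31\log R}<1.
\end{align*}
This is impossible, since $F\geq2$.
\end{proof}

\section{Exponential sums, and the proofs of two key propositions}\label{sec:exp sums}

We begin with the elementary fact that gives us a hold on very large integers. Counting the prime factors of a block of consecutive integers is a classical device, and it serves a similar purpose in \cite[Section 2]{APSSV}.

\begin{lemma}\label{lem:few factors}
Let $N$ be an integer with $P\leq|N|\leq e^{2R}$. The primes $p\in\mathcal Q_P$ with $\|N/p\|>R^{-4}$ have density at least $\frac12$.
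\end{lemma}
\begin{proof}
Any other prime of $\mathcal Q_P$ divides $N+j$ for some integer $j$ with $|j|\leq R^{-3}P$. Each such $N+j$ is nonzero, and has at most $(2R+1)/\log P\leq R$ prime factors $\geq P$. This accounts for at most $3R^{-2}P\leq\frac12|\mathcal Q_P|$ primes.
\end{proof}

We apply the next estimate only to frequencies within Vinogradov's range.

\begin{lemma}\label{lem:vinogradov}
There is an absolute constant $c>0$ such that, if $X\geq3$, $I\subseteq[X,2X]$ is an interval, and $N$ is real with $0<|N|\leq\exp(2(\log X)^{9/8})$, then
\begin{align*}
\sum_{n\in I}e(N/n)\ll\frac{X^2}{|N|}+X\exp(-c(\log X)^{3/4}).
\end{align*}
\end{lemma}
\begin{proof}
For $|N|\leq X^2/2$, the Kusmin--Landau inequality gives the bound $O(X^2/|N|)$. For $X^2/2<|N|\leq X^5$, choose $j\in\{2,3,4,5\}$ with $X^{j-1/2}\leq|N|\leq X^{j+1/2}$. The $j$th derivative test of van der Corput then gives $O(X^{1-c})$. Both tools are in \cite[Chapter 2]{GK}. For $|N|>X^5$, Vinogradov's estimate \cite[Theorem 8.25]{IK} bounds the sum by $O(X\exp(-c'(\log X)^3/(\log|N|)^2))$, with $c'>0$ absolute.
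\end{proof}

The Hal\'asz--Montgomery argument turns this into a large values estimate for arbitrary dense sets of primes. The estimate restricts only the diameter of the set of frequencies, which may themselves be very large.

\begin{lemma}\label{lem:large values}
Let $\mathcal G\subseteq\mathcal Q_P$ have density at least $\eta$. Let $\mathcal N$ be a set of real numbers of diameter at most $(P^*)^2$, such that $|\mathbb E_{p\in\mathcal G}e(N/p)|\geq\eta$ for all $N\in\mathcal N$. Then $\mathcal N$ can be covered by at most $\eta^{-8}$ intervals of length $\delta P$.
\end{lemma}
\begin{proof}
Let $N_1,\ldots,N_q$ be a maximal $\eta^{-4}P$-separated subset of $\mathcal N$. For suitable complex numbers $c_i$ of modulus one,
\begin{align*}
q\eta|\mathcal G|\leq\sum_{p\in\mathcal G}\sum_{i\leq q}c_ie(N_i/p).
\end{align*}
Apply Cauchy--Schwarz, extend the sum over $p$ to all integers in $[P,RP]$, and expand the square. Lemma \ref{lem:vinogradov}, applied on dyadic intervals, and \eqref{eq:hierarchy} give
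\begin{align*}
q^2\eta^2|\mathcal G|\leq\sum_{i,j\leq q}\Big|\sum_{P\leq n\leq RP}e\Big(\frac{N_i-N_j}{n}\Big)\Big|\ll qRP+q^2R^2\eta^4P.
\end{align*}
The left side is at least $q^2\eta^3P/R$, so $q\ll R^2\eta^{-3}$. Every element of $\mathcal N$ is within $\eta^{-4}P$ of some $N_i$. Hence $O(R^2\delta^{-1}\eta^{-7})$ intervals of length $\delta P$ suffice.
\end{proof}

\begin{lemma}\label{lem:equidistribution}
Let $\mathcal G\subseteq\mathcal Q_P$ have density at least $\eta$, and let $Y$ be a $P$-separated set of diameter at most $P^*$. For all but at most $\eta^{-9}$ elements $y\in Y$, the family $(y/p)_{p\in\mathcal G}$ has discrepancy at most $\delta/2$.
\end{lemma}
\begin{proof}
If $|\mathbb E_{p\in\mathcal G}e(hy/p)|<\eta$ for all integers $1\leq h\leq\delta^{-2}$, then the Erd\H{o}s--Tur\'an inequality \cite[Chapter 1]{Mon} bounds the discrepancy by $O(\delta^2+\eta\log(1/\delta))$, which is less than $\delta/2$. For each such $h$, the numbers $hy$ are $P$-separated and form a set of diameter at most $(P^*)^2$. By Lemma \ref{lem:large values}, the required bound fails for at most $\eta^{-8}$ values of $y$. Now sum over $h$.
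\end{proof}

\subsection{Proof of Proposition \ref{prop:split}}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Put $M=\lceil\eta^{-50}\rceil$ and $q=2M\lceil R\rceil$. List $\mathcal L$ in increasing order, and form $q$ disjoint blocks of $\lfloor|\mathcal L|/q\rfloor\geq2$ consecutive elements. Each block has diameter between $D$ and $K$, and this range meets at most $R$ of the intervals $[2^iD,2^{i+1}D)$. So there is $P\in[D,H]$ such that $2M$ of the blocks have diameter in $[P,2P)$.

Each of these blocks is covered by at most $3/\delta$ intervals of length $\delta P$. It therefore has an element $y$ with
\begin{align*}
|\mathcal L\cap[y,y+\delta P]|\geq\frac{\delta|\mathcal L|}{6q}\geq2\eta^{51}|\mathcal L|.
\end{align*}
Let $Y$ consist of one such element from every second one of the $2M$ blocks. A whole block of diameter at least $P$ lies between any two elements of $Y$, so $Y$ is $P$-separated.
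\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

The main point is the following lemma.

\begin{lemma}\label{lem:spread}
Let $Y\subseteq\mathcal K$ be a $P$-separated set of diameter at most $P^*$. If the integers $m_k$ with $k\in Y$ all lie in an interval of length $P^*$, then $|Y|\leq\eta^{-18}$.
\end{lemma}
\begin{proof}
Suppose that $|Y|>\eta^{-18}$. Fix a smooth $1$-periodic function $\phi\geq0$ of mean one, which vanishes at $\theta$ unless $\{\theta\}>0.9$. By Lemma \ref{lem:equidistribution} with $\mathcal G=\mathcal Q_P$ and partial summation, at least half of the $k\in Y$ satisfy
\begin{align*}
\mathbb E_{p\in\mathcal Q_P}\phi(k/p)=1+O(\delta).
\end{align*}
Consider such a $k$. If $\phi(k/p)\neq0$ and $p\nmid\binom{m_k+k}{k}$, then $\{m_k/p\}<0.1$ by Lemma \ref{lem:kummer}, and so $\cos(2\pi m_k/p)>0.8$. It follows from \eqref{eq:assumption} that
\begin{align*}
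\big|\mathbb E_{p\in\mathcal Q_P}\phi(k/p)e(m_k/p)\big|\geq\frac34.
\end{align*}
The Fourier series of $\phi$ converges absolutely. Hence there is an integer $h=O(1)$ with
\begin{align*}
\Big|\mathbb E_{p\in\mathcal Q_P}e\Big(\frac{m_k+hk}{p}\Big)\Big|\gg1.
\end{align*}

A single $h$ serves for $\gg\eta^{-18}$ values of $k$. The corresponding numbers $m_k+hk$ form a set of diameter $O(P^*)$, so by Lemma \ref{lem:large values} they lie in at most $\eta^{-8}$ intervals of length $\delta P$. One of these numbers, say $N$, therefore satisfies
\begin{align}\label{eq:common N}
|m_k+hk-N|\leq\delta P
\end{align}
for more than $\eta^{-9}$ values of $k\in Y$. Since $K^2\leq m_k\leq e^R$ and $k,P\leq K$, we have $P\leq N\leq e^{2R}$.

By Lemma \ref{lem:few factors}, the set $\mathcal G=\{p\in\mathcal Q_P:\|N/p\|>R^{-4}\}$ has density at least $\frac12$. By Lemma \ref{lem:equidistribution}, there is a $k$ satisfying \eqref{eq:common N} such that $\{k/p\}\geq1-\delta$ for at least $\frac\delta2|\mathcal G|$ primes $p\in\mathcal G$. By \eqref{eq:assumption}, one of these primes does not divide $\binom{m_k+k}{k}$. For this prime, Lemma \ref{lem:kummer} and \eqref{eq:common N} give
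\begin{align*}
\|N/p\|\leq\|m_k/p\|+|h|\,\|k/p\|+\delta\ll\delta.
\end{align*}
This contradicts $p\in\mathcal G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $(P,Y)$ be a short splitting of $(\mathcal L,S,H)$. Suppose that $k\in Y$ and that $N$ is an integer with $|N-m_k|\leq\delta H$. Then $\|N/p\|\leq4\delta$ for every $p\in S$. Since $\delta^2|S|=o(1)$ and $|N|\leq(1+\delta)e^R$, we have $w_S(N)\geq e^{-2}$.

Each $k\in Y$ gives at least $\delta H$ such integers $N$. By Lemma \ref{lem:spread}, each $N$ arises from at most $\eta^{-18}$ values of $k$. Therefore
\begin{align*}
Z(S)\geq e^{-2}\delta H\eta^{18}|Y|\geq\eta^{-30}H,
\end{align*}
as required.
\end{proof}

\section{A correlation inequality}\label{sec:ginibre}

Let $\mathcal W$ be the class of functions on $\mathbb Z$ of the form
\begin{align}\label{eq:class W}
u(N)=\exp\Big(-aN^2-\sum_{p\in S}\sin^2\frac{\pi N}{p}\Big),
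\end{align}
where $a\geq0$ and $S$ is a multiset of primes. The next lemma is a form of Ginibre's inequality \cite{Gin} from statistical mechanics, and we prove it by his method. Related inequalities for Gaussians on lattices are due to Regev and Stephens-Davidowitz \cite{RSD}.

\begin{lemma}[Ginibre's inequality]\label{lem:ginibre}
Let $u,v,w\in\mathcal W$, and suppose that the parameter $a$ of $w$ is positive. Then, with all sums taken over $\mathbb Z$,
\begin{align*}
\Big(\sum wu\Big)\Big(\sum wv\Big)\leq\Big(\sum wuv\Big)\Big(\sum w\Big).
\end{align*}
\end{lemma}
\begin{proof}
Twice the right side minus twice the left side is the absolutely convergent sum
\begin{align}\label{eq:doubled}
\sum_{N,N'\in\mathbb Z}w(N)w(N')\big(u(N')-u(N)\big)\big(v(N')-v(N)\big).
\end{align}
Write $N=\sigma+\tau$ and $N'=\sigma-\tau$, so that $(\sigma,\tau)$ runs over $\mathbb Z^2\cup(\mathbb Z+\frac12)^2$. For $u$ as in \eqref{eq:class W}, the addition formula for the cosine gives $\log u(\sigma\pm\tau)=A_u\mp B_u$, where
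\begin{align*}
A_u&=-a\sigma^2-a\tau^2-\frac{|S|}2+\frac12\sum_{p\in S}\cos\frac{2\pi\sigma}p\cos\frac{2\pi\tau}p,\\
B_u&=2a\sigma\tau+\frac12\sum_{p\in S}\sin\frac{2\pi\sigma}p\sin\frac{2\pi\tau}p.
\end{align*}
The summand in \eqref{eq:doubled} is therefore
\begin{align*}
4\exp(2A_w+A_u+A_v)\sinh B_u\sinh B_v.
\end{align*}
Expand in power series the two hyperbolic sines and the exponentials of the cosine terms. This expresses the summand as a series of products $g(\sigma)g(\tau)$, with real functions $g$ and nonnegative coefficients. Its sum over $(\sigma,\tau)\in\mathcal F^2$ is thus nonnegative for every finite set $\mathcal F\subseteq\mathbb R$. Letting $\mathcal F$ exhaust $\mathbb Z$, and then $\mathbb Z+\frac12$, we see that \eqref{eq:doubled} is nonnegative.
\end{proof}

For multisets $S$ and $T$, define the \emph{gain} of $T$ given $S$ by
\begin{align*}
f(T\mid S)\coloneqq\log Z(S)-\log Z(S+T).
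\end{align*}
By \eqref{eq:Z range} we have $0\leq f(T\mid S)\leq R+1$. The definition gives the chain rule
\begin{align}\label{eq:chain}
f(T+U\mid S)=f(U\mid S)+f(T\mid S+U).
\end{align}
Lemma \ref{lem:ginibre} gives $Z(S+T)Z(S+U)\leq Z(S+T+U)Z(S)$, which is to say that
\begin{align}\label{eq:diminishing}
f(T\mid S+U)\leq f(T\mid S).
\end{align}

We need two sources of gain. The first is available whenever $Z(S)$ is too large to be explained by small integers.

\begin{lemma}\label{lem:one prime}
Let $S$ be any multiset with $Z(S)\geq10P$. The primes $p\in\mathcal Q_P$ with $f(\{p\}\mid S)\geq R^{-9}$ have density at least $R^{-9}$.
\end{lemma}
\begin{proof}
Let $N$ be a random integer with distribution $w_S/Z(S)$. The integers with $|N|<P$ have total weight at most $3P$, and those with $|N|>e^{2R}$ have total weight at most $1$. Hence $P\leq|N|\leq e^{2R}$ with probability at least $\frac12$.

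Let $s_p\in[0,1]$ be the expectation of $\sin^2(\pi N/p)$. By Lemma \ref{lem:few factors} and the inequality $\sin^2\pi\theta\geq4\|\theta\|^2$, we have $\mathbb E_{p\in\mathcal Q_P}s_p\geq R^{-8}$. Thus $s_p\geq\frac12R^{-8}$ on a set of density at least $\frac12R^{-8}$. Finally, $e^{-s}\leq1-s/2$ for $0\leq s\leq1$, so $Z(S+\{p\})/Z(S)\leq1-s_p/2$. This gives $f(\{p\}\mid S)\geq s_p/2$.
\end{proof}

The second source of gain comes from the integers between $P$ and $H$. Every dense set of primes removes nearly all of them.

\begin{lemma}\label{lem:small integers}
Let $(\mathcal L,S,H)$ be a stage, and suppose that $P\leq H\leq P^*$. If $\mathcal G\subseteq\mathcal Q_P$ has density at least $\eta$, then there is a multiset $T$ drawn from $\mathcal G$ with $|T|\leq R^2$ and
\begin{align*}
f(T\mid S)\geq\log(\eta^9H/P)+1.
\end{align*}
\end{lemma}
\begin{proof}
For any multiset $U$, put $Z_H(U)=\sum_Nw_U(N)e^{-N^2/H^2}$. Lemma \ref{lem:ginibre}, with $v(N)=e^{-N^2/H^2}$, gives
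\begin{align}\label{eq:localize}
\frac{Z(S+T)}{Z(S)}\leq\frac{Z_H(S+T)}{Z_H(S)}\leq\frac{Z_H(T)}{Z_H(S)}.
\end{align}
The primes in $S$ are at least $H$, and $\delta^2|S|=o(1)$. So each integer with $|N|\leq\delta H$ contributes at least $\frac12$ to $Z_H(S)$, and $Z_H(S)\geq\frac12\delta H$.

Form $T$ from $\lfloor R^2\rfloor$ independent uniformly random elements of $\mathcal G$. We bound the expectation of $Z_H(T)$. Since $H\leq e^R$, the integers with $|N|>RH$ contribute at most $1$. By Lemma \ref{lem:large values}, at most $2\delta\eta^{-8}P$ integers with $|N|\leq RH$ satisfy $|\mathbb E_{p\in\mathcal G}e(N/p)|\geq\frac12$. For each remaining $N$ we have $\mathbb E_{p\in\mathcal G}\sin^2(\pi N/p)\geq\frac14$, and so
\begin{align*}
\mathbb E_{p\in\mathcal G}\exp(-\sin^2(\pi N/p))\leq\frac78.
\end{align*}
The expected contribution of these $N$ is at most $3RH(7/8)^{\lfloor R^2\rfloor}\leq1$. Hence some $T$ has $Z_H(T)\leq3\delta\eta^{-8}P$. For this $T$, the ratio in \eqref{eq:localize} is at most $6\eta^{-8}P/H$, and the lemma follows.
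\end{proof}

\section{Halving the excess}\label{sec:halving}

It remains to prove Proposition \ref{prop:halve}. Fix a stage $(\mathcal L,S,H)$ and a short splitting $(P,Y)$. For $y\in Y$, let $\mathcal B_y$ be the set of primes $p\in\mathcal Q_P$ such that
\begin{enumerate}
\item $1-3\delta\leq\{y/p\}<1-2\delta$,
\item $p$ divides $\binom{m_k+k}{k}$ for at most $\delta|\mathcal L_y|$ values of $k\in\mathcal L_y$.
\end{enumerate}
These are the critical primes we shall use for the cluster $\mathcal L_y$.

Say that $y$ is \emph{regular} for a set $\mathcal G\subseteq\mathcal Q_P$ if $|\mathcal G\cap\mathcal B_y|\geq\delta^2|\mathcal G|$.

\begin{lemma}\label{lem:regular}
If $\mathcal G\subseteq\mathcal Q_P$ has density at least $\eta$, then all but at most $\eta^{-9}$ elements of $Y$ are regular for $\mathcal G$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:equidistribution}, for all but at most $\eta^{-9}$ values of $y$, condition (1) holds for at least $\frac\delta2|\mathcal G|$ primes of $\mathcal G$. By \eqref{eq:assumption} and double counting, condition (2) fails for at most $\delta^{-1}\eta^2|\mathcal Q_P|\leq\frac\delta4|\mathcal G|$ primes.
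\end{proof}

The next lemma finds a multiset $T$ with positive gain, such that nearly every cluster can obtain half of that gain from its own critical primes. The parameter $b$ represents an amount of gain that is available everywhere, and none of this amount is lost.

\begin{lemma}\label{lem:round}
Let $S'$ be a multiset, let $b\geq-R/2$, and let $\mathcal G_0\subseteq\mathcal Q_P$ have density at least $R^{-9}$. Suppose that for every $\mathcal G\subseteq\mathcal G_0$ of density at least $\eta$, some multiset of size at most $R^2$ drawn from $\mathcal G$ has gain at least $b+R^{-9}$ given $S'$.

Then there is a multiset $T$ with $f(T\mid S')\geq b+R^{-9}$ and with the following property. For all but at most $\eta^{-9}$ elements $y\in Y$, there is a multiset $U_y$ drawn from $\mathcal B_y$ with $|U_y|\leq R^{23}$ and
\begin{align*}
f(T\mid S'+U_y)\leq\frac12\big(f(T\mid S')-b\big).
\end{align*}
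\end{lemma}
\begin{proof}
For $\mathcal G\subseteq\mathcal G_0$ and $0\leq i\leq t$, define
\begin{align*}
\alpha_i(\mathcal G)\coloneqq\max\big\{f(T\mid S')-b: T\text{ is drawn from }\mathcal G,\ |T|\leq2^{t-i}R^2\big\}.
\end{align*}
If $\mathcal G$ has density at least $\eta$, then
\begin{align}\label{eq:alpha range}
R^{-9}\leq\alpha_i(\mathcal G)\leq2R.
\end{align}

We construct sets $\mathcal G_0\supseteq\mathcal G_1\supseteq\cdots$ as follows. If $i<t$ and some $y$ that is regular for $\mathcal G_i$ satisfies
\begin{align*}
\alpha_{i+1}(\mathcal G_i\cap\mathcal B_y)<\frac23\alpha_i(\mathcal G_i),
\end{align*}
put $\mathcal G_{i+1}=\mathcal G_i\cap\mathcal B_y$. Otherwise stop. The set $\mathcal G_i$ has density at least $R^{-9}\delta^{2i}$, and this is at least $\eta$ for all $i\leq t$. Since $(2/3)^t\cdot2R<R^{-9}$, it follows from \eqref{eq:alpha range} that we stop at some $i<t$.

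Write $\alpha=\alpha_i(\mathcal G_i)$. By Lemma \ref{lem:regular}, all but at most $\eta^{-9}$ elements $y\in Y$ are regular for $\mathcal G_i$. For each of them, let $U_y$ attain the maximum defining $\alpha_{i+1}(\mathcal G_i\cap\mathcal B_y)$. The set $\mathcal G_i\cap\mathcal B_y$ has density at least $\eta$. So \eqref{eq:alpha range} and the stopping rule give
\begin{align}\label{eq:Uy gain}
f(U_y\mid S')-b\geq\max\Big(R^{-9},\frac23\alpha\Big).
\end{align}
Also $|U_y|\leq2^tR^2\leq R^{23}$.

Take $T$ to be any one of the multisets $U_y$. For every regular $y$, the multiset $T+U_y$ is drawn from $\mathcal G_i$ and has size at most $2^{t-i}R^2$. Hence $f(T+U_y\mid S')\leq b+\alpha$. Using \eqref{eq:chain}, and then \eqref{eq:Uy gain} for both $U_y$ and $T$, we obtain
\begin{align*}
f(T\mid S'+U_y)=f(T+U_y\mid S')-f(U_y\mid S')\leq\frac\alpha3\leq\frac12\big(f(T\mid S')-b\big).
\end{align*}
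This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:halve}]
We apply Lemma \ref{lem:round} repeatedly. In the first round we take $S'=S$, $\mathcal G_0=\mathcal Q_P$, and
\begin{align*}
b=b_1\coloneqq\log(\eta^9H/P)\geq-R/2.
\end{align*}
The hypothesis holds by Lemma \ref{lem:small integers}. Call the resulting multisets $T_1$ and $U_{y,1}$.

Suppose that $j$ rounds are complete, and write $S_j=S+T_1+\cdots+T_j$, with $S_0=S$. If $Z(S_j)<10P$, stop. Otherwise apply Lemma \ref{lem:round} with $S'=S_j$, with $b=0$, and with $\mathcal G_0$ the set of primes given by Lemma \ref{lem:one prime}. The hypothesis holds because each single prime of $\mathcal G_0$ has gain at least $R^{-9}$. This produces $T_{j+1}$ and $U_{y,j+1}$.

Every round after the first decreases $\log Z(S_j)$ by at least $R^{-9}$. By \eqref{eq:Z range}, we stop after $\ell\leq R^{11}$ rounds. Since $\ell\eta^{-9}<|Y|$, there is a $y\in Y$ for which all of $U_{y,1},\ldots,U_{y,\ell}$ exist. Put
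\begin{align*}
T=T_1+\cdots+T_\ell,\qquad U=U_{y,1}+\cdots+U_{y,\ell}.
\end{align*}
Then $U$ is drawn from $\mathcal B_y$, and $|U|\leq R^{34}$. By \eqref{eq:chain}, \eqref{eq:diminishing}, and Lemma \ref{lem:round},
\begin{align*}
f(T\mid S+U)&=\sum_{j=1}^\ell f(T_j\mid S_{j-1}+U)\leq\sum_{j=1}^\ell f(T_j\mid S_{j-1}+U_{y,j})\\
&\leq\frac12\Big(\sum_{j=1}^\ell f(T_j\mid S_{j-1})-b_1\Big)=\frac12\big(f(T\mid S)-b_1\big).
\end{align*}
Since $Z(S+U+T)\leq Z(S+T)<10P$, it follows that
\begin{align*}
\log Z(S+U)&=\log Z(S+U+T)+f(T\mid S+U)\\
&\leq\frac12\big(\log Z(S)+\log Z(S+T)-b_1\big)\\
&\leq\log P+\frac12\log\frac{Z(S)}H+\frac12\log\frac{10}{\eta^9}.
\end{align*}
This gives \eqref{eq:halve}.

Finally, let $\mathcal L'$ be the set of $k\in\mathcal L_y$ for which no prime in $U$ divides $\binom{m_k+k}{k}$. By condition (2) in the definition of $\mathcal B_y$,
\begin{align*}
|\mathcal L'|\geq(1-\delta R^{34})|\mathcal L_y|\geq\frac12|\mathcal L_y|.
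\end{align*}
Let $k\in\mathcal L'$ and $p\in U$. Then $0\leq(k-y)/p\leq\delta$, so condition (1) gives $\{k/p\}\geq1-3\delta$. By Lemma \ref{lem:kummer}, we have $\|m_k/p\|\leq3\delta$. This completes the proof of the proposition, and with it the proofs of Theorems \ref{thm:carry} and \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APSSV}
B. Alexeev, M. Putterman, M. Sawhney, M. Sellke, and G. Valiant, \emph{Short proofs in combinatorics and number theory}, arXiv:2603.29961, 2026.

\bibitem{BNPZ}
H. M. Bui, S. Naprienko, K. Pratt, and A. Zaharescu, \emph{Binomial coefficients with divisors avoiding an interval}, arXiv:2605.21221, 2026.

\bibitem{vDT}
W. van Doorn and Q. Tang, \emph{Consecutive integers free of certain prime factors}, arXiv:2606.19863, 2026.

\bibitem{EES}
E. F. Ecklund, Jr., P. Erd\H{o}s, and J. L. Selfridge, \emph{A new function associated with the prime factors of $\binom nk$}, Math. Comp. \textbf{28} (1974), 647--649.

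\bibitem{EG}
P. Erd\H{o}s and R. L. Graham, \emph{On the prime factors of $\binom nk$}, Fibonacci Quart. \textbf{14} (1976), 348--352.

\bibitem{Gin}
J. Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. \textbf{16} (1970), 310--328.

\bibitem{GK}
S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, London Math. Soc. Lecture Note Ser. 126, Cambridge University Press, 1991.

\bibitem{GR}
A. Granville and O. Ramar\'e, \emph{Explicit bounds on exponential sums and the scarcity of squarefree binomial coefficients}, Mathematika \textbf{43} (1996), 73--107.

\bibitem{Ing}
A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. \textbf{8} (1937), 255--266.

\bibitem{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, American Mathematical Society, 2004.

\bibitem{Kon}
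S. V. Konyagin, \emph{Estimates of the least prime factor of a binomial coefficient}, Mathematika \textbf{46} (1999), no. 1.

\bibitem{Kum}
E. E. Kummer, \emph{\"Uber die Erg\"anzungss\"atze zu den allgemeinen Reciprocit\"atsgesetzen}, J. Reine Angew. Math. \textbf{44} (1852), 93--146.

\bibitem{MRSTT}
K. Matom\"aki, M. Radziwi{\l}{\l}, X. Shao, T. Tao, and J. Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, Q. J. Math. \textbf{73} (2022), 1137--1177.

\bibitem{Mon}
H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. in Math. 84, American Mathematical Society, 1994.

\bibitem{RSD}
O. Regev and N. Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. \textbf{31} (2017), 749--757.

\end{thebibliography}

\end{document}
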